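\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\oo}{\omega}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\tri}{\vartriangleleft}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}

\title{Sage Davies-trees with little work}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D. T. Soukup and L. Soukup on the existence of sage Davies-trees, under the original assumptions. The models are chosen greedily, as in the work of Brian, Dow, Milovich and Yengulalp. Our contribution is a brief verification that this choice works, based on the natural sum of ordinals and a Skolem hull. As a by-product, we determine exactly when high Davies-trees exist, and show that sage ones exist in the same cases.
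\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a transfinite induction has to take care of every countable subset of some large structure. It is convenient to handle these sets in batches, each batch being the content of a countably closed elementary submodel of size continuum. The trouble lies with the past: the union of the earlier batches need not look like a model at all. How well behaved can we keep these unions?

For countable models, the answer goes back to R. O. Davies \cite{davies}: the past can always be a finite union of elementary submodels. D. T. Soukup and L. Soukup \cite{SS} found the countably closed analogue. In their \emph{high} and \emph{sage Davies-trees}, the past is a countable union of countably closed models. These objects yield Bernstein-type colorings, saturated almost disjoint families and splendid spaces \cite{SS}, as well as automorphisms of $\mathcal P(\oo)/\mathrm{Fin}$ in Cohen models \cite{BD}. The existence proof in \cite[Section 14]{SS} is long, however. It concatenates shorter trees by induction on the length, and at successors of singular cardinals it builds a matrix of models subject to eight conditions.

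There is a much easier way to choose models, due to D. Milovich \cite{mil1,mil2}: ask only that each model contains the sequence of its predecessors. W. Brian, A. Dow, D. Milovich and L. Yengulalp \cite[Section 3]{BDMY} proved that, under GCH and a weak form of square, countably closed models chosen in this way form a sage Davies-tree. This is the closest earlier work, and we adopt its strategy. Its authors describe their verification as ``fairly involved'' and point out that it saves no work overall compared with \cite{SS}.

Our goal is to make the verification short, and two observations achieve this. First, an ordinal $\gamma$ is a natural sum $\alpha\oplus\beta$ in only finitely many ways, so the $\gamma$th model sees both summands. This gives at once the directedness that Milovich obtains by an induction on cardinal normal forms \cite[Lemma 2.4]{mil2}. Second, the countably closed models that make up the past do not have to be built by any recursion. In the only nontrivial case, they are the hulls of sets which we write down in one line from a single club of the square sequence.

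\smallskip

The paper is organized as follows. In Section \ref{sec:trees}, we state the theorem and choose the models. Section \ref{sec:sum} contains the observation on natural sums, and Section \ref{sec:proof} completes the proof. Section \ref{sec:converse} is a supplement, where we find the exact assumptions needed for high and sage Davies-trees. None of our proofs depends on results from the papers mentioned above.

\smallskip

Our notation and the basic facts on elementary submodels can be found in \cite{kunen}. We write $\mf c=2^{\aleph_0}$, and finite sets count as countable. Powers $\oo^\varepsilon$ are meant in ordinal arithmetic, and all other powers in cardinal arithmetic.

\section{Sage Davies-trees and retrospective sequences}\label{sec:trees}

Fix a cardinal $\kappa\ge\mf c$, a set $x$, a regular $\theta>\kappa$ with $x\in H(\theta)$, and a well-order $\tri$ of $H(\theta)$. By $M\prec H(\theta)$ we mean that $M$ is an elementary submodel of $(H(\theta),\in,\tri)$. We call $M$ a \emph{closed model} if $x\in M\prec H(\theta)$ and every countable subset of $M$ is an element of $M$. Given a sequence $\vec M=\langle M_\alpha:\alpha<\delta\rangle$, we let $M_{<\beta}=\bigcup\{M_\alpha:\alpha<\beta\}$.

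\begin{dfn}[\cite{SS}]
A sequence $\vec M=\langle M_\alpha:\alpha<\kappa\rangle$ is a \emph{high Davies-tree for $\kappa$ over $x$} if
\begin{enumerate}[(I)]
\item each $M_\alpha$ is a closed model of size $\mf c$,
\item $[\kappa]^\oo\subseteq M_{<\kappa}$, and
\item for each $\beta<\kappa$, the set $M_{<\beta}$ is the union of a countable family of closed models (the empty family if $\beta=0$).
\end{enumerate}
It is a \emph{sage Davies-tree} if, in addition,
\begin{enumerate}[(I)]
\setcounter{enumi}{3}
\item $\vec M\uhr\alpha\in M_\alpha$ for all $\alpha<\kappa$, and
\item $M_{<\kappa}$ is a closed model.
\end{enumerate}
\end{dfn}

For singular $\mu$, the principle $\Box_\mu$ provides clubs $C_\alpha\subseteq\alpha$ of size $<\mu$, one for each limit $\alpha<\mu^+$, such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is an accumulation point of $C_\alpha$. A cardinal $\mu$ is \emph{$\oo$-inaccessible} if $\nu^\oo<\mu$ for all $\nu<\mu$. Here is the result we are after.

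\begin{theorem}[{\cite[Theorem 8.1]{SS}}]\label{main}
Suppose that
\begin{enumerate}[(1)]
\item $\kappa^\oo=\kappa$, and
\item every $\mu$ with $\mf c<\mu<\kappa$ and $\cf(\mu)=\oo$ is $\oo$-inaccessible and satisfies $\mu^\oo=\mu^+$ and $\Box_\mu$.
\end{enumerate}
Then there is a sage Davies-tree for $\kappa$ over $x$.
\end{theorem}

We will use the following standard fact repeatedly.

\begin{fact}\label{fact}
If $B\in M\prec H(\theta)$ and the cardinal $|B|$ is a subset of $M$, then $B\subseteq M$. A closed model includes $\mf c$, and hence includes each of its elements of size at most $\mf c$.
\end{fact}

Indeed, $M$ contains a bijection from $|B|$ onto $B$. A closed model includes $\mathcal P(\oo)$ and contains a bijection from $\mathcal P(\oo)$ onto $\mf c$.

For $A\subseteq H(\theta)$, let $\cl(A)$ be the closure of $A\cup\{x\}$ under the Skolem functions given by $\tri$ and under forming countable subsets. This is the smallest closed model that includes $A$. It is reached in $\oo_1$ steps, so it has size $\mf c$ if $A$ is countable.

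\begin{obs}\label{hull}
If $M$ is a union of closed models and every countable subset of $A$ is an element of $M$, then $\cl(A)\subseteq M$.
\end{obs}

\begin{proof}
Each operation above takes countably many arguments, so $\cl(A)$ is the union of the sets $\cl(a)$ for countable $a\subseteq A$. Any such $a$ is an element, and so a subset, of a closed model $N\subseteq M$. Hence $\cl(a)\subseteq N\subseteq M$.
\end{proof}

Borrowing a term from \cite{mil2}, we say that $\vec M=\langle M_\alpha:\alpha<\delta\rangle$, where $\delta\le\kappa$, is \emph{retrospective} if each $M_\alpha$ is a closed model of size $\mf c$ and $\vec M\uhr\alpha\in M_\alpha$. Note that then $\alpha,M_{<\alpha}\in M_\alpha$. The recursion
\[
M_\alpha=\cl(\{\vec M\uhr\alpha\})\qquad(\alpha<\kappa)
\]
produces a retrospective sequence of length $\kappa$, and this is the whole construction. We will show that, under (1) and (2), \emph{every} such sequence is a sage Davies-tree.

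\section{Adding ordinals like polynomials}\label{sec:sum}

Hessenberg's \emph{natural sum} $\alpha\oplus\beta$ is obtained by adding the Cantor normal forms of $\alpha$ and $\beta$ coefficient by coefficient. Clearly, $\oplus$ is commutative, $\alpha\le\alpha\oplus\beta$, and every power $\oo^\varepsilon$ is closed under $\oplus$. Also, for a given $\gamma$, only finitely many pairs satisfy $\alpha\oplus\beta=\gamma$.

\begin{lemma}\label{sum}
Let $\vec M$ be a retrospective sequence of length $\delta>0$.
\begin{enumerate}[(a)]
\item If $\delta$ is a power of $\oo$, then $M_{<\delta}\prec H(\theta)$.
\item Otherwise, $\vec M$ is the concatenation of two shorter retrospective sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma=\alpha\oplus\beta<\delta$. The set of natural summands of $\gamma$ is finite and definable from $\gamma\in M_\gamma$, so $\alpha\in M_\gamma$. If $\alpha<\gamma$, it follows that $M_\alpha\in M_\gamma$, and so $M_\alpha\subseteq M_\gamma$ by Fact \ref{fact}. In any case,
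\begin{equation}\label{eq:sum}
\alpha\in M_{\alpha\oplus\beta}\quad\text{and}\quad M_\alpha\subseteq M_{\alpha\oplus\beta}.
\end{equation}

(a) Here $\delta$ is closed under $\oplus$. So, by \eqref{eq:sum}, $M_{<\delta}$ is a directed union of elementary submodels.

(b) Write $\delta=\oo^{\varepsilon_1}+\dots+\oo^{\varepsilon_k}$ with $\varepsilon_1\ge\dots\ge\varepsilon_k$ and $k\ge2$. Let $\eta$ be the last term and $\alpha$ the sum of the others, so that $\delta=\alpha+\eta$ and $\alpha,\eta<\delta$. If $\xi<\eta$ then $\alpha+\xi=\alpha\oplus\xi$, so $\alpha\in M_{\alpha+\xi}$ by \eqref{eq:sum}. Hence $M_{\alpha+\xi}$ contains $\langle M_{\alpha+\zeta}:\zeta<\xi\rangle$, which is definable from $\alpha$ and $\vec M\uhr(\alpha+\xi)$. Thus both $\vec M\uhr\alpha$ and $\langle M_{\alpha+\xi}:\xi<\eta\rangle$ are retrospective.
\end{proof}

\section{Why does the greedy choice work?}\label{sec:proof}

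Assume (1) and (2). We first record the usual consequence for cardinal arithmetic.

\begin{obs}\label{arith}
If $\mf c\le\lambda\le\kappa$ and $\lambda^\oo>\lambda$, then $\mf c<\lambda<\kappa$, $\cf(\lambda)=\oo$, and $\nu^\oo\le\lambda$ for all $\nu<\lambda$.
\end{obs}

\begin{proof}
Let $\mu$ be the least cardinal with $\mu^\oo>\lambda$. Then $\mf c<\mu\le\lambda<\kappa$. If $\cf(\mu)>\oo$, then countable subsets of $\mu$ are bounded, and we get the contradiction $\mu^\oo\le\mu\cdot\lambda=\lambda$. So $\cf(\mu)=\oo$ and $\mu^+=\mu^\oo>\lambda$, which means that $\mu=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $\delta\le\kappa$ that \emph{the union $M$ of any retrospective sequence $\vec M$ of length $\delta$ is a countable union of closed models}.

The inductive step is immediate if $\delta$ is zero, a successor, or a limit of cofinality $\oo$. By Lemma \ref{sum}(b), it is also immediate if $\delta$ is not a power of $\oo$. So suppose that $\delta$ is a power of $\oo$ and $\cf(\delta)>\oo$. Then $M\prec H(\theta)$ by Lemma \ref{sum}(a), and $M$ contains $\alpha$, $\vec M\uhr\alpha$ and $M_{<\alpha}$ for all $\alpha<\delta$.

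Let $\lambda=\max(|\delta|,\mf c)$, so that $|M|=\lambda$ and $\lambda\subseteq M$. Applying Fact \ref{fact} to $[B]^{\le\oo}$, we see that
\begin{equation}\label{eq:small}
\text{if $B\in M$ and $|B|^\oo\le\lambda$, then every countable subset of $B$ is in $M$.}
\end{equation}

\medskip
\noindent{\bf Case I.} {\em $\lambda^\oo=\lambda$.}
\medskip

Any countable subset of $M$ is included in some $M_{<\alpha}$ with $\alpha<\delta$, so it belongs to $M$ by \eqref{eq:small}. Hence $M$ itself is a closed model.

\medskip
\noindent{\bf Case II.} {\em $\lambda^\oo>\lambda$.}
\medskip

By Observation \ref{arith}, $\Box_\lambda$ holds, $\cf(\lambda)=\oo$, and \eqref{eq:small} applies to every $B\in M$ of size $<\lambda$. Since $|\delta|=\lambda$ and $\cf(\delta)>\oo$, we have $\lambda<\delta<\lambda^+$. So $\lambda\in M$, and $M$ contains a $\Box_\lambda$-sequence $\langle C_\alpha\rangle$. Let $C=C_\delta$. Then
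\begin{equation}\label{eq:C}
\text{$C$ is a cofinal subset of $\delta$, and every countable subset of $C$ is in $M$.}
\end{equation}
Indeed, a countable subset of $C$ lies below some accumulation point $\beta<\delta$ of $C$. So it is included in $C_\beta\in M$, and \eqref{eq:small} applies.

Now take an increasing sequence $\langle\lambda_n:n<\oo\rangle$ of cardinals cofinal in $\lambda$, and let
\[
A_n=\lambda_n\cup\{M_{<\gamma}:\gamma\in C\}.
\]
We claim that $M$ is equal to $N=\bigcup\{\cl(A_n):n<\oo\}$.

A countable subset of $A_n$ has the form $b\cup\{M_{<\gamma}:\gamma\in c\}$ with $b\subseteq\lambda_n$ and $c\subseteq C$ countable. Here $b\in M$ by \eqref{eq:small}, $c\in M$ by \eqref{eq:C}, and $c\subseteq\alpha$ for some $\alpha<\delta$. Our set is definable from $b$, $c$ and $\vec M\uhr\alpha$, so it belongs to $M$. Thus $N\subseteq M$ by Observation \ref{hull}.

Conversely, $N$ is an increasing union of elementary submodels, so $N\prec H(\theta)$. It includes $\lambda$, and for each $\gamma\in C$ it contains the set $M_{<\gamma}$, which has size at most $\lambda$. By Fact \ref{fact}, $N$ includes all these sets, and their union is $M$. This completes the induction.

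\medskip

Finally, take any retrospective sequence of length $\kappa$. It satisfies (I) and (IV) by definition, and we have just proved (III). The cardinal $\kappa=\kappa^\oo$ is a power of $\oo$ of uncountable cofinality, so $\delta=\kappa$ falls under Case I. Hence $M_{<\kappa}$ is a closed model that includes $\kappa$, which gives (V) and (II).
\end{proof}

\textbf{Remarks.} We never used the assumption of $\oo$-inaccessibility, and the square was needed only for \eqref{eq:C}. Using a coherent sequence to split a model of singular size into countably closed pieces is an old idea, familiar from the Jensen matrices of M. Foreman and M. Magidor \cite{FM} and of S. Fuchino and L. Soukup \cite{FS}. Passing to a tail of the sequence, as in Lemma \ref{sum}(b), is Milovich's device \cite[Section 2]{mil2}.

\section{How much of the square is needed?}\label{sec:converse}

The following relative of the very weak square of \cite{FM} appears in \cite[Section 14]{SS}; see also \cite{FS}. The principle $\Box^{***}_{\oo_1,\mu}$ asks for a sequence $\langle C_\alpha:\alpha<\mu^+\rangle$ of subsets of $\mu^+$ and a club $D\subseteq\mu^+$ with the following property. If $\alpha\in D$ has uncountable cofinality, then $C_\alpha$ is a cofinal subset of $\alpha$, and each countable $V\subseteq C_\alpha$ is included in a countable $C_\beta\subseteq C_\alpha$ with $\beta<\alpha$.

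The implication (c)$\Rightarrow$(a) below is stated without proof in \cite{SS}, and under GCH a version of (c)$\Rightarrow$(b) is proved in \cite{BDMY}. We have not seen the equivalence stated before.

\begin{theorem}\label{equiv}
The following are equivalent for any $\kappa\ge\mf c$ and any $x$:
\begin{enumerate}[(a)]
\item there is a high Davies-tree for $\kappa$ over $x$;
\item there is a sage Davies-tree for $\kappa$ over $x$;
\item $\kappa^\oo=\kappa$, and every $\mu$ with $\mf c<\mu<\kappa$ and $\cf(\mu)=\oo$ satisfies $\mu^\oo=\mu^+$ and $\Box^{***}_{\oo_1,\mu}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(a) is trivial.

\smallskip

(c)$\Rightarrow$(b). We only have to find a set $C$ satisfying \eqref{eq:C} in Case II above. By Fact \ref{fact}, $\rho=M\cap\lambda^+$ is an ordinal below $\lambda^+$. The ordinals $\rho_\gamma=\sup(M_{<\gamma}\cap\lambda^+)$ for $\gamma<\delta$ belong to $M$ and form a non-decreasing cofinal sequence in the limit ordinal $\rho$. So $\cf(\rho)=\cf(\delta)>\oo$. Take witnesses $\langle C_\alpha\rangle$ and $D$ for $\Box^{***}_{\oo_1,\lambda}$ in $M$. Then $\rho\in D$ by elementarity. Each countable $V\subseteq C_\rho$ is included in a countable $C_\beta\in M$, and so $V\in M$ by \eqref{eq:small}.

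For $\xi<\rho$, let $g(\xi)$ be the least $\gamma$ with $\xi<\rho_\gamma$. The set $C=g[C_\rho]$ is cofinal in $\delta$. Any countable subset of $C$ is $g[V]$ for some countable $V\subseteq C_\rho$. It is definable from $V$, $\lambda$ and a long enough proper initial segment of $\vec M$, so it is in $M$.

\smallskip

(a)$\Rightarrow$(c). Let $\vec M$ be a high Davies-tree. By (I) and (II), $\kappa^\oo\le\kappa\cdot\mf c=\kappa$ and $\kappa\subseteq M_{<\kappa}$. Fix $\mu$ as in (c), and let $\beta\le\kappa$ be least such that $|M_{<\beta}|>\mu$. Since $\mf c<\mu$, the ordinal $\beta$ is a limit, and minimality gives $\cf(\beta)=|M_{<\beta}|=\mu^+$.

There is a set $Y\subseteq M_{<\beta}$ of size $\mu^+$ with $[Y]^\oo\subseteq M_{<\beta}$. Indeed, if $\beta=\kappa$ we take $Y=\kappa$, and otherwise one of the models provided by (III) will do. It follows that $(\mu^+)^\oo=\mu^+$, and so $\mu^\oo=\mu^+$.

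List $[\mu^+]^\oo$ without repetitions as $\langle a_\xi:\xi<\mu^+\rangle$, and fix a bijection $f:\mu^+\to Y$. Let $P_i=M_{<\beta_i}$, where $\langle\beta_i:i<\mu^+\rangle$ is increasing, continuous and cofinal in $\beta$. The sets $P_i$ have size at most $\mu$ and form a continuous chain that covers $Y$. Hence there is a club $D$ of limit ordinals $i<\mu^+$ such that
\[
f[i]\subseteq P_i\quad\text{and}\quad\{\xi:f[a_\xi]\in P_i\}\subseteq i.
\]
Suppose that $i\in D$ has uncountable cofinality. By (III), there is a closed model $N\subseteq P_i$ such that $C_i=\{j<i:f(j)\in N\}$ is cofinal in $i$. If $a_\xi\subseteq C_i$, then $f[a_\xi]\in N\subseteq P_i$, and so $\xi+1<i$. Setting $C_{\xi+1}=a_\xi$ for all $\xi$, and letting the remaining $C_\alpha$ be empty, we get a witness for $\Box^{***}_{\oo_1,\mu}$.
\end{proof}

\section{Final thoughts}

The motivation in \cite{BDMY} was to obtain similar trees of ${<}\tau$-closed models for any regular uncountable $\tau$. The argument of Sections \ref{sec:trees}--\ref{sec:proof} adapts to this setting by a change of words. Add $\tau$ to the parameter $x$. Read ``of size $<\tau$'' for ``countable'' and ``cofinality $<\tau$'' for ``cofinality $\oo$''. Replace $\mf c$, $\mathcal P(\oo)$ and cardinal powers $\nu^\oo$ by $2^{<\tau}$, $[\tau]^{<\tau}$ and $\nu^{<\tau}$, both in the assumptions and in the proof. Hulls are then reached in $\tau$ steps, and the sequence $\langle\lambda_n\rangle$ has length $\cf(\lambda)$.

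For countable models, the proof of Lemma \ref{sum} alone shows that each $M_{<\delta}$ is a finite union of elementary submodels, one for each term of the Cantor normal form of $\delta$. It does not bound the number of these models by $n$ when $\delta<\aleph_n$. For that purpose, Milovich's cardinal normal form remains the better tool.

\end{document}
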